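\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{{\bf W}}
\newcommand{\A}{{\bf A}}
\newcommand{\ba}{{\bf a}}
\newcommand{\one}{{\bf 1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ou}{\overline u}
\newcommand{\uu}{\underline u}
\newcommand{\cZ}{{\cal Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{\Large\bf Scalar conservation laws with rough (stochastic) fluxes and bounded data: the sharp condition for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We remove the integrability assumption from the pathwise theory of Lions, Perthame and Souganidis for scalar conservation laws in $\R^N$ with rough time dependence. For every continuous path and every bounded datum there are a largest and a smallest entropy solution. They coincide if the components of the path have H\"older exponents with $\alpha_1+\dots+\alpha_N\ge N-1$. This condition is optimal: whenever it fails, we construct a smooth flux, a smooth bounded datum and a path for which they differ. For Brownian paths, each bounded datum has almost surely a unique solution, in every dimension. When $N\le2$ this holds for all data simultaneously.
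\end{abstract}

{\bf AMS Class. Numbers.} 35L65; 35R60; 60H15

\section{Introduction}

We extend the theory of pathwise entropy solutions to merely bounded initial data, and we determine exactly how much H\"older regularity of the path is needed for uniqueness.

Given a flux and a path
\begin{equation}\label{hyp}
\A=(A_1,\dots,A_N)\in C^2(\R;\R^N),\qquad \W=(W^1,\dots,W^N)\in C([0,T];\R^N),\quad \W(0)=0,
\end{equation}
we consider the problem
\begin{equation}\label{scl}
\begin{cases}
du+\displaystyle\sum_{i=1}^N(A_i(u))_{x_i}\circ dW^i=0\quad\text{in }\ \R^N\times(0,T),\\[2mm]
u=u^0\quad\text{on }\ \R^N\times\{0\}.
\end{cases}
\end{equation}

For Lipschitz paths, Kruzhkov's theorem \cite{K} gives a unique entropy solution for every $u^0\in L^\infty(\R^N)$. For continuous paths, Lions, Perthame and Souganidis \cite{LPS} proved well-posedness when $u^0\in(L^1\cap L^\infty)(\R^N)$. The later extensions \cite{LPS2,GS1,GS2,H,DGHT} allow $x$-dependence or forcing, but also concern integrable or periodic data. The difficulty with bounded data is that Kruzhkov's domain of dependence has the size of the total variation of $\W$. Gassiat \cite{G} showed that rough Hamilton--Jacobi equations can indeed have infinite speed of propagation; see \cite{GGLS} for the convex case.

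We prove that Kruzhkov's theorem holds for all fluxes as in \eqref{hyp} and all paths with $W^i\in C^{0,\alpha_i}$ if and only if
\begin{equation}\label{sharp}
\alpha_1+\dots+\alpha_N\ge N-1 .
\end{equation}
For equal exponents the threshold is $1-1/N$, and the endpoint is included. In the counterexamples the path is locally Lipschitz on $(0,T]$. The two solutions are therefore ordinary Kruzhkov solutions for $t>0$, and both attain the datum in $L^1_{loc}$. Their difference comes in from infinity along a tree of shocks.

Condition \eqref{sharp} has a counterpart for deterministic equations with non-Lipschitz flux, where the $\alpha_i$ are the H\"older exponents of the $A_i$; see Kruzhkov and Panov \cite{KP} and B\'enilan and Kruzhkov \cite{BK}. We borrow two ideas from that theory. One is the use of extremal solutions (see also \cite{ABK,P}). The other is to prove first, in the borderline case, that the difference of two solutions is integrable. The counterexample of \cite{KP} rests on unbounded characteristic speeds. Here the flux is smooth, and the oscillations of the path must be turned into a net motion, as they are in \cite{G} by other means. The transported mass must also be concentrated from an unbounded region into a bounded one.

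Section \ref{sec:rev} recalls the known theory and Section \ref{sec:main} states the results. Existence and uniqueness are proved in Sections \ref{sec:loc} and \ref{sec:pos}. The counterexample occupies Sections \ref{sec:expl} and \ref{sec:neg}.

\section{Review of the pathwise theory}\label{sec:rev}

Let $\ba=\A'$ and, for $w\in\R^N$, let $\ba(\xi)w=(a_1(\xi)w_1,\dots,a_N(\xi)w_N)$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and, for $\Phi=\Phi(y,\xi,t)$,
$$
\Phi^{\W}(x,\xi,t)=\Phi(x-\ba(\xi)\W(t),\xi,t).
$$
Along its characteristics, the kinetic formulation \cite{LPT,Pe} of \eqref{scl} reads
\begin{equation}\label{kin}
\frac d{dt}\iint\one_{\xi<u(x,t)}\,\Phi^{\W}\,dx\,d\xi=-\iint\partial_\xi(\Phi^{\W})\,m\,dx\,d\xi\quad\text{in }{\cal D}'(0,T),\quad\text{for all }\Phi\in C^1_c(\R^{N+1}),
\end{equation}
where $m$ is a nonnegative measure. In \cite{LPS} this is written with $\one_{\xi<u}-\one_{\xi<0}$ and product test functions, which is equivalent. Adding a constant vector to $\W$ does not change \eqref{kin}.

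We use the following form of \cite[Theorem 3.2]{LPS}, obtained by shifting the flux.

\begin{theorem}\label{th:lps}
Assume \eqref{hyp}, $|u^0|\le M$ and $u^0-c\in L^1(\R^N)$ for a constant $c$. There is a unique bounded $u$, with $u-c\in C([0,T];L^1)$ and $u(0)=u^0$, which satisfies \eqref{kin} with a finite measure $m\ge0$. The mass of $m$ is at most $\frac12\|u^0-c\|_{L^2}^2$. The solution map is an $L^1$-contraction in $u^0$ and is continuous, with values in $c+C([0,T];L^1)$, for the uniform convergence of paths.
\end{theorem}

Since $u$ is a limit of Kruzhkov solutions, $|u|\le M$ and $m$ is supported in $|\xi|\le M$.

For piecewise affine paths, \eqref{kin} is equivalent to Kruzhkov's local notion of solution, and we use freely the classical theory \cite{D}. In particular, two solutions may be glued along a Lipschitz surface on which the Rankine--Hugoniot and Oleinik conditions hold. While $\W$ moves in a coordinate line or plane, the parallel lines or planes evolve independently. Finally, integrating Kruzhkov's inequality for $|u-v|$ gives the following \emph{ray property}. Let $u,v$ be entropy solutions of $u_t+A(u)_x=0$ which agree initially for $x>x_0$. Suppose that $v$ equals a constant $c$ near the ray $x=x_0+st$, and that $|A(\xi)-A(c)|\le s|\xi-c|$ on the range of $u$. Then $u=v$ to the right of the ray.

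\section{Bounded pathwise entropy solutions}\label{sec:main}

The definition is that of \cite{LPS} without the conditions at infinity.

\begin{definition}
A function $u\in L^\infty(\R^N\times(0,T))\cap C([0,T];L^1_{loc}(\R^N))$ with $u(0)=u^0$ is a bounded pathwise entropy solution of \eqref{scl}, or a solution for short, if \eqref{kin} holds with a measure $m\ge0$ on $\R^N\times\R\times(0,T)$ which is finite on bounded sets and vanishes for large $|\xi|$.
\end{definition}

Existence requires no regularity of the path. We have:

\begin{theorem}\label{th:ex}
Assume \eqref{hyp} and $u^0\in L^\infty(\R^N)$. There are solutions $\uu$ and $\ou$, bounded by $\|u^0\|_\infty$, such that $\uu\le u\le\ou$ for every solution $u$. The maps $u^0\mapsto\uu(t)$ and $u^0\mapsto\ou(t)$ preserve order and do not increase the $L^1$-distance.

Suppose that $\uu=\ou$. If $\W_j\to\W$ uniformly and $u_j^0\to u^0$ boundedly and in $L^1_{loc}$, then any corresponding solutions $u_j$ converge to $\ou$ in $C([0,T];L^1_{loc})$.
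\end{theorem}

For uniqueness we assume that, for every $n\ge1$, there is ${\bf Z}_n\in C^1([0,T];\R^N)$ with
\begin{equation}\label{app}
\|W^i-Z_n^i\|_\infty\le Cn^{-\alpha_i}\quad\text{and}\quad\|\dot Z_n^i\|_{L^2}\le Cn^{1-\alpha_i}\qquad(i=1,\dots,N).
\end{equation}
Mollification shows that \eqref{app} holds when $W^i\in C^{0,\alpha_i}$.

The main result is:

\begin{theorem}\label{th:main}
Let $\alpha_1,\dots,\alpha_N\in(0,1]$.

(i) If $\sum_i\alpha_i\ge N-1$ and \eqref{hyp} and \eqref{app} hold, then \eqref{scl} has exactly one solution for every $u^0\in L^\infty(\R^N)$. When $N=1$, \eqref{app} is not needed.

(ii) If $\sum_i\alpha_i<N-1$, there are $\A\in C^\infty(\R;\R^N)$, $u^0\in(C^\infty\cap L^\infty)(\R^N)$ and a path with $W^i\in C^{0,\alpha_i}([0,T])$, piecewise affine on $[\delta,T]$ for every $\delta>0$, such that $\uu\ne\ou$.
\end{theorem}

In the stochastic case one can go below the threshold.

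\begin{theorem}\label{th:bm}
Let $\A\in C^2$ and let $\W$ be an $N$-dimensional Brownian motion.

(i) For every $N$ and every $u^0\in L^\infty(\R^N)$, almost surely \eqref{scl} has exactly one solution.

(ii) If $N\le2$, then almost surely \eqref{scl} has exactly one solution for every $u^0\in L^\infty(\R^N)$.
\end{theorem}

Uniqueness is path by path, so no adaptedness is required of the solutions. We do not know whether Theorem \ref{th:bm}(ii) holds for $N\ge3$. The flux in Theorem \ref{th:main}(ii) is affine on some intervals, and particular fluxes may have a lower threshold.

\section{Local estimates}\label{sec:loc}

In this section $u,v$ are solutions, possibly with different data, and $m,\tilde m$ are their measures. We fix $M$ such that $|u|,|v|\le M$ and the measures are supported in $|\xi|\le M$. Test functions are tacitly cut off in $\xi$ outside $[-M,M]$.

\begin{proposition}\label{pr:m}
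For $x_0\in\R^N$, $\phi\in C_c^1(\R^N)$ and $s<t$,
$$
m\big(\{|x-x_0|<1\}\big)\le C\qquad\text{and}\qquad\Big|\int\phi\,(u(t)-u(s))\,dx\Big|\le C_\phi\operatorname*{osc}_{[s,t]}\W .
$$
The constants depend only on $\A$, $M$, $\|\W\|_\infty$ and, for the second, $\phi$.
\end{proposition}

\begin{proof}
Let $L=1+\sup|\ba'(\xi)\W(t)|$ and $\Phi=F(\langle y-x_0\rangle-L\xi)$, where $F$ is nonincreasing, vanishes near $+\infty$, and has slope $-1$ on a large interval. Then $\partial_\xi\Phi^{\W}\ge\one_{|x-x_0|<1}$, and \eqref{kin} gives the first bound. For the second use $\Phi=\phi(y+\ba(\xi)\W(s))$.
\end{proof}

The next inequality localizes the uniqueness computation of \cite{LPS,GS1} and keeps track of the signs of the errors. Let $f=\one_{\xi<u}$ and $g=\one_{\xi>v}$, so that $\int fg\,d\xi=(u-v)_+$.

\begin{proposition}\label{pr:kato}
Let $\Phi(y,\xi,t)\ge0$ be $C^1$ with compact support, and let $\varphi=\Phi^{\W}$. For $s<t$,
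\begin{equation}\label{kato}
\Big[\iint fg\,\varphi\Big]_s^t\le\int_s^t\!\!\iint fg\,(\partial_t\Phi)^{\W}+\int_s^t\!\!\iint(\partial_\xi\varphi)_-\,dm+\int_s^t\!\!\iint(\partial_\xi\varphi)_+\,d\tilde m .
\end{equation}
The same holds if $\Phi$ and its first derivatives decay exponentially in $y$.
\end{proposition}

\begin{proof}
The function $g'=g(x',\xi',t)$ satisfies \eqref{kin} with the measure $-\tilde m$. With standard mollifiers, set
$$
k=\rho_\epsilon(y-y')\rho_\delta(\xi-\xi')\Phi(y,\xi,t),\qquad y=x-\ba(\xi)\W(t),\quad y'=x'-\ba(\xi')\W(t).
$$
The integrals on the left of \eqref{kin} are continuous and of bounded variation in $t$. The product rule and the density of tensor products in $C^1$ therefore give
$$
\Big[\int fg'k\Big]_s^t=\int fg'\rho_\epsilon\rho_\delta\,\partial_t\Phi-\int g'\,\partial_\xi k\;dx'd\xi'\,dm+\int f\,\partial_{\xi'}k\;dx\,d\xi\,d\tilde m,
$$
where $k$ is differentiated at fixed $x,x'$. Now $\int g'\partial_{\xi'}k\,d\xi'=-k|_{\xi'=v}\le0$ and $\int f\partial_\xi k\,d\xi=k|_{\xi=u}\ge0$. So the right side can only increase when both derivatives of $k$ are replaced by
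$$
(\partial_\xi+\partial_{\xi'})k=\rho_\epsilon\rho_\delta\,\partial_\xi\varphi-\rho_\delta\,\varphi\,D\rho_\epsilon\cdot\big(\ba'(\xi)-\ba'(\xi')\big)\W .
$$
The contribution of the last term vanishes as $\delta\to0$, because $\ba'$ is continuous. Using $0\le f,g'\le1$ and then letting $\epsilon\to0$, we get \eqref{kato}. The last assertion follows by truncation and Proposition \ref{pr:m}.
\end{proof}

A region without entropy dissipation now screens what it encloses.

\begin{proposition}\label{pr:loc}
There is $C=C(\A,M)$ with the following property. Suppose that $|W^i-W^i(s)|\le r_i$ on $[s,t]$, with $r_i>0$. Let $\Omega$ be a bounded open set, $\Omega'=\Omega+C\prod_i[-r_i,r_i]$ and $S=(\Omega'\setminus\Omega)\times\R\times(s,t)$. Then
$$
\int_\Omega(u-v)_+(t)\,dx\le\int_{\Omega'}(u-v)_+(s)\,dx+C\min\{m(S),\tilde m(S)\}.
$$
\end{proposition}

\begin{proof}
We may assume that $\W(s)=0$. Let $\delta$ be a close mollification of the distance to $\Omega$ in the norm $\max_i|x_i|/r_i$, and let $L=\sup_{|\xi|\le M}(|\ba|+|\ba'|)$. Take $\Phi=F(\delta(y)\mp L\xi)$, where $F$ decreases from $1$ to $0$ on $[C_1,C_1+1]$, is constant on either side, and $C_1=L(M+1)+1$. Then $\varphi=1$ on $\Omega$ and $\varphi=0$ outside $\Omega'$. Moreover $\partial_\xi\varphi=-F'\,(D\delta\cdot\ba'\W\pm L)$ is bounded and has the sign $\pm$. For each choice of sign, only one of the measures appears in \eqref{kato}.
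\end{proof}

\section{The proofs of Theorems \ref{th:ex}, \ref{th:main}(i) and \ref{th:bm}}\label{sec:pos}

\begin{proof}[The proof of Theorem \ref{th:ex}]
Proposition \ref{pr:loc}, applied on large balls, shows that two solutions with ordered data are ordered as soon as one of their measures is finite. In particular every solution is bounded by $\|u^0\|_\infty$.

Fix $M\ge\|u^0\|_\infty$. Let $u_R^\pm$ be the solution from Theorem \ref{th:lps} with datum $u^0$ for $|x|<R$ and $\pm M$ elsewhere. Every solution lies between $u_R^-$ and $u_R^+$, and these converge monotonically to limits $\uu$ and $\ou$ as $R\to\infty$. For $0\le\phi\in C_c^1$ the functions $\int\phi\,u_R^\pm(t)\,dx$ are equicontinuous by Proposition \ref{pr:m}, so they converge uniformly. By monotonicity, $u_R^\pm$ converge in $C([0,T];L^1_{loc})$. The measures are locally bounded uniformly in $R$, so \eqref{kin} passes to the limit. So do the order and contraction properties.

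For the last assertion let $M$ bound all the data. Then $u^-_{R,j}\le u_j\le u^+_{R,j}$, and $u^\pm_{R,j}\to u^\pm_R$ by Theorem \ref{th:lps}. Let $j\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{th:main}(i)]
Put $w=\ou-\uu$. Let ${\bf Z}\in C^1$ satisfy $\epsilon_i=\|W^i-Z^i\|_\infty\le C_0$. Let $R_i\ge1$, and let ${\cal I}$ be a set of indices for which $\|\dot Z^i\|_{L^1}\le C_0R_i$. We use \eqref{kato} with
$$
\Phi=e^{-\lambda(t)}\phi(y+\ba(\xi){\bf Z}(t)),\qquad\phi(x)=\exp\Big(-\sum_i\langle x_i/R_i\rangle\Big),\qquad\lambda(t)=\sup_{|\xi|\le M}|\ba|\sum_{i\in{\cal I}}\int_0^t\frac{|\dot Z^i|}{R_i}.
$$
Then $\varphi$ is comparable to $\phi(x)$ and $|\partial_\xi\varphi|\le C\phi\sum_i\epsilon_i/R_i$. The terms of $\partial_t\Phi$ with $i\in{\cal I}$ are absorbed by $-\dot\lambda\Phi$. By Proposition \ref{pr:m}, the integral of $\phi$ against either measure is at most $C\prod_lR_l$. Hence
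\begin{equation}\label{weight}
\int\phi\,w(t)\,dx\le C\Big(\sum_i\frac{\epsilon_i}{R_i}\Big)\prod_lR_l+C\sum_{i\notin{\cal I}}\int_0^T\frac{|\dot Z^i|}{R_i}\int\phi\,w\,\min\Big(1,\frac{1+|x_i|}{R_i}\Big)dx\,ds,
\end{equation}
where $C$ depends on ${\bf Z}$ and the $R_i$ only through $C_0$.

If $N=1$, take ${\cal I}=\{1\}$ and let $R_1\to\infty$ and then $\epsilon_1\to0$. This gives $w=0$.

In general take $R_i=n^{1-\alpha_i}$ and ${\bf Z}={\bf Z}_{jn}$ with $j\ge1$. By \eqref{sharp}, $\prod_lR_l\le n$, so the first term on the right of \eqref{weight} is at most $Cj^{-\min\alpha_i}$. As $n\to\infty$, $\phi$ increases to a positive function $\phi_\infty$. The choice $j=1$, ${\cal I}=\{1,\dots,N\}$ shows that $\sup_t\int\phi_\infty w(t)\,dx<\infty$.

Next take any $j$ and ${\cal I}=\{i:\alpha_i=1\}$, so that $C_0$ is independent of $j$ and $n$. For $i\notin{\cal I}$ we have $R_i\to\infty$ and $\|\dot Z^i\|_{L^2}/R_i\le Cj$. By the Cauchy--Schwarz inequality and dominated convergence, the last term of \eqref{weight} tends to $0$ as $n\to\infty$. Thus $\int\phi_\infty w(t)\,dx\le Cj^{-\min\alpha_i}$ for every $j$, and $w=0$.
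\end{proof}

\begin{proof}[The proof of Theorem \ref{th:bm}]
(i) By Theorem \ref{th:lps}, the $u_R^\pm$ are adapted, and the masses of their measures $m^\pm$ have a deterministic bound. Let $\phi=e^{-\langle x\rangle}$ and $e_R(t)=\mathbb E\int\phi\,(u_R^+-u_R^-)(t)\,dx$. On $[s,s+h]$ apply \eqref{kato}, path by path, with $\Phi=\phi(y+\ba(\xi)\W(s+h))$. The increment $\Delta\W=\W(s+h)-\W(s)$ is independent of $u_R^\pm(s)$. Since $|D^2\phi|\le C\phi$, we have $\mathbb E\,\phi(x+\ba(\xi)\Delta\W)\le e^{Ch}\phi(x)$. Therefore
$$
e_R(s+h)\le e^{Ch}e_R(s)+C\,\mathbb E\big[\omega_{\W}(h)\,(m^++m^-)(\{s<t<s+h\})\big],
$$
where $\omega_{\W}$ is the modulus of continuity of $\W$ on $[0,T]$. Iterating and letting $h\to0$ gives $e_R(t)\le e^{Ct}e_R(0)$, with $C$ independent of $R$. Since $e_R(0)\to0$ as $R\to\infty$, we get $\uu=\ou$ almost surely.

(ii) It suffices to prove \eqref{app} with $\alpha_i=1/2$ for one component; see \cite{LSS} for related estimates. Let $\epsilon=2^{-j}$, and let $Z$ be the affine interpolant of $W$ at the successive times at which it has moved by $\epsilon$. Then $|W-Z|\le2\epsilon$. The time steps are $\epsilon^2\sigma_l$, where the $\sigma_l$ are i.i.d.\ with mean one, and $\sigma_l$ and $1/\sigma_l$ have finite variance. Let $p=\lceil2T\epsilon^{-2}\rceil$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely for large $j$ the first $p$ steps cover $[0,T]$ and $\int_0^T\dot Z^2\le\sum_{l\le p}1/\sigma_l\le C\epsilon^{-2}$. It remains to mollify $Z$ and take $\epsilon$ comparable to $n^{-1/2}$.
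\end{proof}

\section{Some explicit solutions}\label{sec:expl}

We now prepare the counterexample, with $N\ge2$. Excess mass can be stored in the displacement of a shock. It then travels along the shock at a speed which depends on the incoming states. If these states are layered in phase with the oscillations of the path, the mass drifts in one direction and can be compressed. A second, much faster shock is used to extract it.

Directions are counted modulo $N$. Set
$$
c_i=20i\quad(1\le i\le N),\qquad M=20N+20,\qquad K=80M+3,\qquad\eta=1/(13K).
$$
On $I=[-6-6\eta,6+6\eta]$ choose a smooth odd $H$ with $|H|\le1$ and $H(v)=1$ for $v\ge1$. Choose also a smooth even convex $G\le5$ with
$$
G=0\ \text{ on }[-2,2],\qquad G'=1\ \text{ on }[5/2,6-7\eta],\qquad G'=K\ \text{ on }[6-6\eta,6+6\eta].
$$
For $v\in I$ let
$$
A_i(c_i+v)=G(v),\qquad A_{i+1}(c_i+v)=H(v),\qquad A_l(c_i+v)=0\quad(l\ne i,i+1).
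$$
Extend each $A_l$ smoothly so that $|A_l|\le10$ on $[0,M-1]$, $A_l$ is convex and nondecreasing on $[M-1,M]$, and $A_l(M)=20M$. Note that $A_i$ is constant, equal to $0$ or $1$, on $c_{i+1}+[1,6+6\eta]$. We have
\begin{align}
|A_i(\xi)-A_i(c_i+3)|&\le(K-3)\,|\xi-c_i-3|&&(0\le\xi\le M),\label{ch1}\\
|A_i(\xi)-A_i(c_{i+1}+3)|&\le10\,|\xi-c_{i+1}-3|&&(0\le\xi\le M-1).\label{ch2}
\end{align}
From now on $C$ denotes constants depending only on this flux.

The simplest solutions are obtained by translating level sets, as in \cite{B}. Let $0\le v^0\le M$. Suppose that, for all $t$ in an interval, the sets $\{v^0>\xi\}+\ba(\xi)(\W(t)-\W(t_0))$ decrease with $\xi$. They are then, up to null sets, the superlevel sets of a function satisfying \eqref{kin} with $m=0$. We call such a solution \emph{free}. It depends only on the current value of $\W$. Maxima and minima of free solutions are free.

The first lemma describes the fast shock. Results of this kind go back to \cite{L,SD}.

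\begin{lemma}\label{lem:shock}
Let $v=c_{i+1}+3$ and $\bar s=(A_i(M)-A_i(v))/(M-v)$, so that $\bar s\ge20$. Let $u$ be the entropy solution of $u_t+A_i(u)_x=0$ with $0\le u^0\le M$, $u^0=M$ for $x<-L$ and $u^0=v$ for $x>L$. Define $x_0$ by $\int_{-L}^L(u^0-v)=(M-v)(x_0+L)$. Then $u=v$ for $x>\bar st+CL$. For $t\ge CL$, $u$ is the single shock from $M$ to $v$ located at $x_0+\bar st$.
\end{lemma}

\begin{proof}
Take $x_0+\bar st$ as the origin, noting that $|x_0|\le CL$. A primitive $U$ of $u$ is the viscosity solution \cite{KR} of $U_t+f(U_x)=0$, where $f(\xi)=A_i(\xi)-A_i(v)-\bar s(\xi-v)$. It can be chosen with $U(x,0)=\min(Mx,vx)$ for $|x|\ge CL$. We have $f(v)=f(M)=0$. By \eqref{ch2} and the convexity on $[M-1,M]$, we also have $f(\xi)\le-\min(\xi-v,M-\xi)$ on $[v,M]$ and $f(\xi)\ge v-\xi$ on $[0,v]$. Hence the left and right sides of
$$
\min\Big(Mx,\,vx,\,\frac{M+v}2x+t-CL\Big)\le U\le\min\big(Mx,\,\max(vx,\,CL-t)\big)
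$$
are a subsolution and a supersolution. The inequalities hold at $t=0$, because $0\le U_x\le M$, and so they hold for all $t$. Both sides equal $\min(Mx,vx)$ if $t\ge CL$ or $x\ge C'L$.
\end{proof}

The second lemma concerns the planar equation with path $(\theta,w(\theta))$, that is,
\begin{equation}\label{plane}
u_\theta+G(u)_x+w'(\theta)H(u)_y=0 .
\end{equation}
Let $k$ be large and $b=20N+3$. The parameters satisfy
\begin{equation}\label{par}
\Lambda\ge1,\quad s_x,s_y\in[(2k)^{-10N},1],\quad J=\lceil k^b\Lambda\rceil,\quad k^3J\le Y_*\le\exp(k^{3/2}),\quad Y\in[Y_*,3Y_*].
\end{equation}
Put $y_j=-Y+jk^2$, $F=\bigcup_{j=1}^J(y_j,y_j+s_y)$ and $\Sigma=\{0\}\times[-Y,2k^5]$. Let $(\gamma,\lambda)=(6,K)$ for $y\in F$ and $(\gamma,\lambda)=(3,1)$ otherwise. For a piecewise smooth $g:\R^2\to[1-\eta,1+\eta]$ define
\begin{equation}\label{d}
d(x,y,\theta)=\begin{cases}-\sgn(x)\,\gamma\,g(\theta+|x|/\lambda,\,y)&\text{if }-Y<y<2k^5,\\-2\sgn(x)&\text{otherwise.}\end{cases}
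\end{equation}
Near every point off $\Sigma$, $d$ coincides with a free solution. Indeed, on each side of $x=0$ we have $H'(d)=0$, and $G'(d)$ is constant on each line $y=\rm const$. The function $-2\sgn x$ is itself free. Across $\Sigma$ the jump is a stationary entropy shock, since $G$ is even and convex. Thus $d$ is an entropy solution of \eqref{plane}, whatever $w$ is.

\begin{lemma}\label{lem:pump}
There is a constant $\sigma\in(0,\eta]$ such that the following holds for large $k$. There is a piecewise affine $w$ on an interval $[0,D]$, independent of $Y$, with at most $CY_*$ pieces, $w(0)=0$, $|w|\le8k^2$ and $D\le k^2\Lambda$. For each $Y$ there are a function $g$, equal to $1$ for $\theta\notin[2s_x/K,D]$, and a function $d^+\ge d$ with values in $I$, such that:

(a) $d^+$ is an entropy solution of \eqref{plane}, except for one downward jump in time;

(b) $d^+=d$ outside $[-C\Lambda,C\Lambda]\times[-Y,2k^5]$, and $d^+=d+6\sigma\one_{(-s_x,0)\times F}$ at $\theta=0$;

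(c) $\int(d^+-d)(x,y,D)\,dx\ge M\Lambda$ for $|y|\le1$.
\end{lemma}

\begin{proof}
We glue the solutions $V_-=\gamma g(\theta-x/\lambda,y)$, on the left, and $-V_+=-\gamma g(\theta+x/\lambda,y)$, on the right, along a front $x=\psi(y,\theta)\ge0$. The Rankine--Hugoniot condition is
\begin{equation}\label{rh}
(V_-+V_+)\psi_\theta+2w'\psi_y=\lambda(V_--V_+).
\end{equation}
Oleinik's condition asks that $G-w'\psi_yH$ lie below its chord on $[-V_+,V_-]$. The gap between $G$ and its own chord is concave, vanishes at the endpoints, and is at least $G(3-3\eta)>0$ at $0$. It therefore dominates a fixed multiple of the distance to the endpoints. So there is a constant $\kappa>0$ such that the front is admissible whenever $|w'\psi_y|\le\kappa$.

\emph{Step 1. Loading.} Let $\theta_1=s_x/K$ and $g=1$ for $\theta\le2\theta_1$. On $[0,\theta_1]$ take $w'=\omega:=7k^2/\theta_1$, and add to $V_-$ the term $6\sigma\one_F(y)\one_{0<\theta-x/K<\theta_1}$. The sum is still a solution. Then \eqref{rh} reads $\gamma(2+\sigma\one_F)\psi_\theta+2\omega\psi_y=6K\sigma\one_F$. It is solved by
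$$
\psi=\frac{3K\sigma}\omega\,|F\cap(y',y)|,\qquad\text{where}\quad\int_{y'}^y\gamma(2+\sigma\one_F)=2\omega\theta .
$$
We have $0\le\psi\le\theta$, so the front does meet the states used above. Also $|\omega\psi_y|\le10K\sigma$, which is at most $\kappa$ for small $\sigma$. At $\theta=\theta_1$ we have $y-y'\ge k^2$, and hence $\psi\ge3\sigma s_xs_y/(7k^2)$ on $[y_2,y_J]$.

Introduce the variable $\zeta=\int_0^y\gamma$. By the \emph{tent} on a $\zeta$-interval we mean the symmetric triangular function supported there with integral $\mu=2M\Lambda$. Let $I_0=[\zeta(y_2),\zeta(y_2)+J]$. Its tent has height $2\mu/J\le4Mk^{-b}$, so it lies below $\psi$. At $\theta_1$ we lower $\psi$ to this tent and remove the extra term from $V_-$. This is the jump in (a). On $[\theta_1,2\theta_1]$ we keep $w$ and $\psi$ fixed.

\emph{Step 2. One cycle.} Let $I_j=[a,a+\ell_j]$ and $I_{j+1}=[a',a'+\ell_{j+1}]$ have lengths at least $1$, with $|a'-a|$ and $|\ell_{j+1}-\ell_j|$ at most a small constant $\eta_1$. There is an affine vector field $v_j(\zeta)$ whose time-one flow maps $I_j$ onto $I_{j+1}+1$. Its slope is $\log(\ell_{j+1}/\ell_j)=O(\eta_1/\ell_j)$, and $v_j=1+O(\eta_1)$ on $[a,a+\ell_j+2]$. We fix $\eta_1$ so that $|1/v_j-1|\le\eta$ there, and redefine $v_j=1$ elsewhere.

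The cycle consists of two $\theta$-intervals of length $3\delta_j$, where $\delta_j=C_1\mu/\ell_j$. We put $g=1/v_j$ on the first and $g=1$ on the second. The function $w$ increases linearly by $1$ on the middle third of the first, and decreases linearly by $1$ on the middle third of the second. Otherwise it is constant. We describe the front by
\begin{equation}\label{p}
p=\frac12\int_0^\psi\big[g(\theta-x/\lambda,y)+g(\theta+x/\lambda,y)\big]dx=\frac1{2\gamma}\int(d^+-d)\,dx .
\end{equation}
When $w'=0$ the lines $y=\rm const$ are independent, the shock is admissible, and \eqref{rh} says that $p$ is constant in $\theta$. On a middle third, as long as $\psi\le\delta_j$, we have $V_-=V_+$ on the front and $p=g\psi$. Then \eqref{rh} becomes
$$
p_\theta+w'\,(p/g)_\zeta=0 .
$$
So the tent on $I_j$ is pushed forward by the flow of $v_j$ and then translated by $-1$. It remains a tent, of length comparable to $\ell_j$, and ends as the tent on $I_{j+1}$. Consequently $\psi=p/g$ and $|\psi_y|$ are at most $C\mu/\ell_j$ on the middle thirds. For $C_1$ large this gives both $\psi\le\delta_j$ and $|w'\psi_y|=|\psi_y|/\delta_j\le\kappa$.

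\emph{Step 3. The sequence of intervals.} The left endpoint of $I_0$ lies in $[-18Y_*,-2Y_*]$. First keep it fixed and increase the length to $Y_*$. Then translate until the right endpoint is $6$. Finally keep that endpoint fixed and decrease the length to $12$. Each of the three operations is done in $\lceil20Y_*/\eta_1\rceil$ equal steps. The lengths $\ell_j$, and hence $w$, do not depend on $Y$, and $\sum_j1/\ell_j\le C\log Y_*$. Thus $D=2\theta_1+6\sum_j\delta_j\le k^2\Lambda$. For $|y|\le1$ we have $|\zeta|\le3$, so at the end $p\ge\mu/12$. By \eqref{p} this is (c).
\end{proof}

\section{The proof of Theorem \ref{th:main}(ii)}\label{sec:neg}

The assumption reads $\sum_i(1-\alpha_i)>1$. A direction with $\alpha_i=1$ can be discarded, by taking $W^i=0$ and solutions independent of $x_i$. We may therefore assume that all $\alpha_i<1$, and then $N\ge2$. We use the flux of Section \ref{sec:expl}.

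The datum is a tree of copies of \eqref{d}, which we call conduits. Generation $k$ of the tree operates during stage $k$ of the path and passes its excess mass to generation $k-1$. Throughout, $k\ge k_0$, and $k_0$ is so large that $k$ dominates all constants.

\subsection*{The scales and the path}

Choose $\beta_l\in(\alpha_l,1)$ with $\sum_l\beta_l=N-1$, and then $q>0$ with $q\beta_l/\alpha_l>q+b+1$ for all $l$. Set
$$
\nu_k\equiv-k\ \ (\mathrm{mod}\ N),\quad\tau_k=\nu_{k-1},\quad\Lambda_k=k^{Nq\beta_{\nu_k}},\quad J_k=\lceil k^b\Lambda_k\rceil,\quad Y_k=(k!)^{q+b+1}.
$$
Let $h^0_l=1$. Put $h_l^k=k^{-10}h_l^{k-1}$ if $l\ne\nu_k$, and $h_l^k=k^{-10}\Lambda_k^{-1}h_l^{k-1}$ if $l=\nu_k$. Then
\begin{equation}\label{h}
h_l^k=(k!)^{-q\beta_l-10+o(1)} .
\end{equation}
Let $s_l^k=\Lambda_mh_l^m$, where $m$ is the least integer greater than $k$ with $\nu_m=l$. Then
\begin{equation}\label{s}
(2k)^{-10N}\le s_l^k/h_l^k\le1,\qquad s^{k-1}_{\nu_k}=\Lambda_kh^k_{\nu_k},\qquad s_l^{k-1}=s_l^k\quad(l\ne\nu_k).
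\end{equation}

In \emph{$k$-units} we measure $x_l$, $W^l$ and $s_l^k$ in multiples of $h_l^k$. This does not change the equation. We write $x$ for the coordinate $\nu_k$, $y$ for the coordinate $\tau_k$, and $z$ for the others, with $|z|$ the maximum norm. When $N=2$ there is no $z$. We abbreviate $\Lambda=\Lambda_k$, $J=J_k$, $c=c_{\nu_k}$ and $\Delta=k^4\Lambda$. The conditions \eqref{par} hold with $Y_*=Y_k$.

Stage $k$ of the path has three phases, described in $k$-units:
\begin{itemize}
\item[(A)] the $x$-component increases by $\Delta$;
\item[(B)] the $(x,y)$-components have the increments $(\theta,w(\theta))$ of Lemma \ref{lem:pump};
\item[(C)] the $x$-component increases by $k^8\Lambda$.
\end{itemize}
Stage $k+1$ precedes stage $k$. Each of the $O(Y_k)$ segments of stage $k$ is given the duration $t_k=\max_l(h_l^{k-1})^{1/\alpha_l}$. By \eqref{h} and the choice of $q$, $\sum_kY_kt_k<\infty$. So the stages fill an interval $(0,T]$, and any other $T$ is obtained by rescaling time.

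In the original units, $W^l$ oscillates by at most $h_l^{k-1}/2$ during stage $k$. Hence we can take $\W(0)=0$, and
\begin{equation}\label{range}
|W^l|\le h_l^k\quad\text{before stage }k .
\end{equation}
Let $s<t$ with $t$ in stage $k$. Since $h_l^{k-1}\le t_k^{\alpha_l}$, we have $|W^l(t)-W^l(s)|\le2(t-s)^{\alpha_l}$ if $t-s\ge t_k$ or if $s$ is in the same stage. Otherwise split $[s,t]$ at the beginning of stage $k$ and apply this to each part. Thus $W^l\in C^{0,\alpha_l}$.

\subsection*{The conduits}

A conduit $P$ of generation $k$ is specified by an origin and a length $Y\in[Y_k,3Y_k]$. In $k$-units centered at that origin, its body, piston, envelope and zone are the boxes
$$
\begin{array}{llll}
B:&|x|\le k^5\Lambda,&-Y-k^6\le y\le k^6,&|z|\le k,\\
\Pi:&-k^9\Lambda\le x\le-k^6\Lambda,&|y|\le1,&|z|\le1,\\
E:&-2k^9\Lambda\le x\le k^6\Lambda,&-Y-2k^6\le y\le2k^6,&|z|\le k^6,\\
\cZ:&|x|\le k^{10}\Lambda,&-Y-k^{10}\le y\le k^{10},&|z|\le k^{10}.
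\end{array}
$$
For $Q=B,\Pi,E$, let $\delta_Q$ be the distance to $Q$ in the norm $\max(|x|/(k^5\Lambda),|y|/k^4,|z|/k^4)$. Let $\Theta_Q$ and $\Psi_Q$ be the free solutions with initial values $M\min(1,(2-\delta_Q)_+)$ and $M-\Theta_Q(0)$. They exist until the end of phase (B) of stage $k$, because up to then $\W=O(1/k)$ in this norm. During that time $(\Theta_Q,\Psi_Q)$ equals $(M,0)$ on $Q$ and $(0,M)$ where $\delta_Q\ge3$. In particular $\Theta_B$ and $\Theta_\Pi$ have disjoint supports inside $E$, and $\Psi_E=M$ outside $\cZ$.

Let $\Gamma=\prod_l(0,s_l)$, the product being over the $z$-directions. The \emph{fast lanes} of $P$ are the components of $\{|x|\le k^5\Lambda\}\times F\times\Gamma$. During phase (B) of stage $k$ we put $d_P=c+d$, with $g$ given by Lemma \ref{lem:pump}. For $z\notin\Gamma$ we take $(\gamma,\lambda)=(3,1)$ for all $y$ in \eqref{d}.

We continue $d_P$ backwards to $t=0$ as a free solution. To see that this is possible, note that the level sets with $|\xi-c|<2$ are the half-space $x<0$, which is translated into itself. The other levels are translated in $x$ only, by $G'(\xi-c)\theta$, where $\theta\le0$ is the $x$-component of $\W$ relative to the start of phase (B). They remain ordered because $G$ is convex, and affine on the range of $\gamma g$. Thus $d_P$ depends on $\W$ only through $\theta$. For $-\Delta\le\theta\le0$,
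\begin{equation}\label{slow}
d_P=c+3\quad\text{if }\ x<-\Delta-D,\quad-Y<y<2k^5,\quad(y,z)\notin F\times\Gamma .
\end{equation}
At the beginning of stage $k$, when $\theta=-\Delta$, we have $d_P=c+6$ on the \emph{inlets}
$$
Q_j=(-K\Delta-s_x,-K\Delta)\times(y_j,y_j+s_y)\times\Gamma\qquad(1\le j\le J).
$$

Let $v=c_{\tau_k}+3$. At the end of phase (B), restrict
$$
\max\big(\Theta_\Pi,\ \min(c-3\sgn x,\Theta_B),\ \min(v,\Psi_E)\big)
$$
to the $x$-axis, and replace it by $M$ for $x<-k^6\Lambda$. The resulting function $U_k(x)$ depends only on $k$. By Lemma \ref{lem:shock} with $L=2k^6\Lambda$, phase (C) turns $U_k$ into a single shock at a point $X=\bar sk^8\Lambda+O(k^6\Lambda)$. The \emph{outlet} of $P$ is
$$
(X,X+\Lambda)\times(-s_y,0)\times\Gamma .
$$
By \eqref{s}, it is a translate of an inlet of generation $k-1$.

We start with one conduit of generation $k_0$, with origin $0$. Each conduit of generation $k$ is given $J_k$ children of generation $k+1$, placed so that their outlets are its inlets. The zone of the $j$-th child then lies, in the coordinates of the parent, in
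\begin{equation}\label{child}
\{x\le-K\Delta+1,\ \ |y-y_j|\le2,\ \ |z|\le2\}.
\end{equation}

\begin{lemma}\label{lem:tree}
The lengths can be chosen so that the zones of two conduits are disjoint unless one is a child of the other, and so that the zones of generation $k$ leave every bounded set as $k\to\infty$.
\end{lemma}

\begin{proof}
A conduit of generation $k$ has an address $(j_{k_0},\dots,j_{k-1})$. Its \emph{label} is the subword of the $j_i$ with $i\equiv k$ modulo $N-1$. Along such indices $\nu_i$ runs through all directions. Since $\sum_l\beta_l=N-1$, there are at most $(k!)^{q+b+o(1)}$ labels. We number them $\varrho=0,1,\dots$, in an order fixed below. We choose $Y$ so that the rear end $y=-Y$ has the original coordinate
$$
x_{\tau_k}=-(2Y_k+\varrho\,k^{11}J_k)\,h^k_{\tau_k}=-(2+o(1))L_k,\qquad L_k:=Y_kh^k_{\tau_k}.
$$
By \eqref{child}, the projection of the zone of a child on any axis other than its long one is contained in that of its parent. On the long axis the upper endpoint decreases. Also $L_k/L_{k-N}\to\infty$. By induction, the zones of generations less than $k$, which contain the origins of generation $k$, lie in $|x_{\tau_k}|\le L_k/2$. So $Y\in[Y_k,3Y_k]$. All zones of generations greater than $k$ lie in $x_{\tau_k}\le-L_k$. This separates generations which differ by at least two, and proves the last assertion.

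The zones of generations $k+1,\dots,k+N-1$ lie in disjoint slabs orthogonal to the $x_{\tau_k}$-axis. There is one slab for each pair formed by a label of generation $k$ and a value of $j_k$. These pairs are the labels of generation $m=k+N-1$, and $\tau_k=\nu_m$. We number the labels of generation $m$ by increasing $x_{\nu_m}$. For $m<k_0+N-1$ there is only one label.

Let $P$ have generation $m$ and $P'$ generation $m$ or $m+1$, and suppose that their addresses differ at an index $i<m$. Choose $k\in[m-N+1,m-1]$ with $k\equiv i$ modulo $N-1$. The two zones lie in different slabs, unless $P'$ has generation $m+1$ and $k=m-N+1$. In that case $P$ and the parent of $P'$ have different labels. If that of $P$ has the larger number, the zones are separated in $x_{\nu_m}$. If it has the smaller number, the zone of $P'$ lies behind that of $P$ in $x_{\tau_m}$.
\end{proof}

The initial datum is
\begin{equation}\label{datum}
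u^0=\sup_P\ \max\Big(\Theta_{\Pi(P)},\ \min\big(d_P,\ \Theta_{B(P)},\ \min_{P'\text{ child of }P}\Psi_{E(P')}\big)\Big)\Big|_{t=0}.
\end{equation}
It takes values in $[0,M]$.

\subsection*{The transport of mass}

Fix $R$ and let $n$ be large. Let $\W_n$ be affine before stage $n$, with $\W_n(0)=0$, and equal to $\W$ afterwards. It is piecewise affine and satisfies \eqref{range}, so the free solutions above are defined for it too. For this path, let $u^\pm$ be the solutions $u_R^\pm$ of Section \ref{sec:pos}. Let $u$ be the Kruzhkov solution whose datum is \eqref{datum} with the generations greater than $n$ omitted. By Lemma \ref{lem:tree} this datum equals $u^0$ for $|x|<R$. Hence $u^-\le u\le u^+$.

We prove by descending induction on $k\in[k_0,n]$ that
\begin{equation}\label{ind}
\begin{array}{l}\text{at the beginning of stage $k$, for every $P$ of generation $k$,}\\ u=d_P\ \text{ on the fast lanes}\quad\text{and}\quad u^+=M\ \text{ on the inlets.}\end{array}
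\end{equation}
Fix $P$ of generation $k$, with parent $P^*$, and work in the coordinates of $P$. Set
$$
v_P=\max\big(\Theta_\Pi,\ \min(d_P,\Theta_B),\ \min(d_{P^*},\Theta_{B(P^*)},\Psi_E)\big),
$$
omitting the last term if $k=k_0$. This solution is free until phase (B) of stage $k$, and $v_P=d_P$ on $B$.

\emph{Before the stage.} By Lemma \ref{lem:tree}, $u(0)=v_P(0)$ in $\cZ$ outside the zones of the children. Apply Proposition \ref{pr:loc} with \eqref{range}. At the beginning of the stage, $u=v_P$ still holds at distance $C$ from those zones and from the complement of $\cZ$. For $k=n$ there are no children, and comparison with the constant $M$ gives $u^+=M$ on $\cZ$. This proves \eqref{ind} for $k=n$.

Now assume \eqref{ind} for some $k$. During the stage the planes $z=\rm const$ are independent. We work in almost every plane with $z\in\Gamma$.

\emph{Phase (A).} We claim that at the end of this phase $u=v_P$ on
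$$
\Omega_0=\{|x|<k^{10}\Lambda/2,\ -Y-2k^9<y<2k^9\}\setminus\{x\le-\Delta,\ y\le y_J+k\}.
$$
On the lines with $y\notin[y_1-k,y_J+k]$ this follows from the finite speed of propagation. The same is true for $y\in F$, in view of \eqref{ind}. On the remaining lines use the ray property, with the ray of speed $K-3$ issued from $x=-(K-1)\Delta$. It stays in $x\le-2\Delta$, so \eqref{slow} and \eqref{ch1} apply.

On a fast lane, $u^+\ge d_P+6\sigma\one_{Q_j}$ at the beginning of the phase. The right side evolves freely, the added part moving with speed $K$. So at the end of the phase $u^+\ge c+d^+(\cdot,0)$ on $B\cap\Omega_0$.

\emph{Phase (B).} In the plane, $v_P=c+d$ near $\Sigma$, and $v_P$ is locally free elsewhere. It is thus an entropy solution whose measure is carried by $\Sigma$. The set
$$
\Omega=\{|x|<k^{10}\Lambda/4,\ -Y-k^9<y<k^9\}\setminus\{x\le-\Delta/2,\ y\le y_J+k^3\}
$$
contains $\Sigma$. In Proposition \ref{pr:loc} we may take $r=(k^2\Lambda,8k^2)$, and then $\Omega'\subset\Omega_0$. Hence $u=v_P$ in $\Omega$ throughout the phase. Since $u^+\ge u$, Lemma \ref{lem:pump}(b) shows that the restriction of $(c+d^+-u^+)_+$ to the interior of $B\cap\Omega$ has compact support. By Kruzhkov's inequality it remains zero. Therefore
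\begin{equation}\label{afterB}
u=v_P\quad\text{and}\quad u^+\ge v_P+(d^+-d)\quad\text{in $\Omega$ at the end of phase (B).}
\end{equation}

\emph{Phase (C), for $k>k_0$.} The fast lane of $P^*$ through the outlet of $P$ has the form $(X,X+\Lambda)\times{\cal Y}\times\Gamma$. Here ${\cal Y}\ni0$ is an interval whose length is polynomial in $k$. We show that $u=d_{P^*}$ on this lane at the end of the stage.

Near its points with $y\ge k^8$, the datum is that of the free solution $\min(d_{P^*},\Theta_{B(P^*)})$. Proposition \ref{pr:loc}, applied from $t=0$ with $r=(2k^8\Lambda,9k^2,1,\dots,1)$, gives the claim there.

Let $y\in{\cal Y}$ and $y<k^8$. The segment $|x|<k^{10}\Lambda/4$ of this line lies in $\Omega$, and only this segment can influence the lane. On it $\Theta_{B(P^*)}=M$. By \eqref{slow} for $P^*$, we have $d_{P^*}=v$ outside $(X,X+\Lambda)$. On that interval $d_{P^*}$ has a value in $c_{\tau_k}+[2,6+6\eta]$, where $A_{\nu_k}$ is constant, and it does not change during the phase. Replace this value by $v$, and call $\tilde v$ the resulting restriction of $v_P$, extended by $v$ to the whole line. It suffices to show that the solution issued from $\tilde v$ equals $v$ near $[X,\infty)$ before the end of the phase. The stationary value can then be glued back in.

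Without the term $\Theta_\Pi$, the function $\tilde v$ would take values in $[0,M-1]$ and equal $v$ for $x>2k^6\Lambda$. By \eqref{ch2} and the ray property, the corresponding solution equals $v$ for $x>11k^8\Lambda$, and $11k^8\Lambda<X$. This gives the required lower bound. It also settles the case $|y|\ge k^5$, where $\Theta_\Pi=0$.

For $|y|<k^5$, the restrictions of $\Theta_B$ and $\Psi_E$ to the line are the same as on the $x$-axis. That of $\Theta_\Pi$ is no larger, and it is the same if $|y|\le1$. Hence $\tilde v\le U_k+e$, where $e=d+3\sgn x$ is odd and supported in $|x|\le D$. Equality holds for $x\ge-k^9\Lambda$ when $|y|\le1$. As $\int e=0$, Lemma \ref{lem:shock} shows that the disturbance issued from $U_k+e$ reaches $X$ only at the end of the phase. This is the required upper bound.

Finally let $-s_y<y<0$, so that the value on the lane is $c_{\tau_k}+6>v$. By \eqref{afterB}, $u^+\ge U_k+e+(d^+-d)$ on the part $x\ge-k^9\Lambda$ of the segment. By Lemma \ref{lem:pump}(c), the last term advances the shock of Lemma \ref{lem:shock} by at least $M\Lambda/(M-v)\ge\Lambda$. By the finite speed of propagation, $u^+=M$ on $(X,X+\Lambda)$ at the end of the phase. Thus $u^+=M$ on the outlet, and \eqref{ind} holds for $k-1$.

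\emph{Conclusion.} Let $t_*$ be the end of phase (B) of stage $k_0$, and let $\cZ_0$ be the zone of the first conduit. By \eqref{afterB} and Lemma \ref{lem:pump}(c),
$$
\int_{\cZ_0}(u^+-u^-)(t_*)\,dx\ge\epsilon_0>0,
$$
with $\epsilon_0$ independent of $n$ and $R$. Let $n\to\infty$, using Theorem \ref{th:lps}, and then $R\to\infty$. For the path $\W$ we obtain $\int_{\cZ_0}(\ou-\uu)(t_*)\,dx\ge\epsilon_0$.

It remains to replace $u^0$ by a smooth bounded function at $L^1$-distance less than $\epsilon_0/4$. By the contraction property in Theorem \ref{th:ex}, the extremal solutions for this datum still differ. \qed

\end{document}
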